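\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{d_{\rm H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\p}{\partial}

\title{Convergence of the finite temperature string method\\ and its sharp smoothing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove convergence of the finite temperature string method and find the sharp condition on its smoothing parameter. If the smoothing exceeds the variance of the Gibbs measure across a spectrally stable limiting curve, then the fully discrete iteration converges locally, with second order accuracy and at a rate independent of the number of images. If the smoothing is smaller, then the iteration is exponentially unstable. In particular, with the customary scaling of the smoothing, it is unstable near every smooth principal curve. At low temperature $T$, we construct the limiting curve near a minimum energy path, prove that it is stable, and show that the threshold is asymptotic to $T/\lambda_\perp$, where $\lambda_\perp$ is the least transverse eigenvalue of the Hessian along the path.
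\end{abstract}

\section{Introduction}

A rare transition between metastable states is often described by a Minimum Energy Path (MEP), which can be computed by the string method~\cite{ERV07}. For rough energy landscapes, or when entropy matters, a single steepest descent path is a poor description, and one looks instead for the center line of a tube of likely transitions. The Finite Temperature String method (FTS) was designed for this purpose~\cite{ERV05,VEV09}. In the version of Vanden-Eijnden and Venturoli~\cite{VEV09}, each image moves toward the mean of the Gibbs measure over its Voronoi cell, and the string is then smoothed and reparametrized. The intended limit is a principal curve in the sense of Hastie and Stuetzle~\cite{HS89}. The method was developed for molecular systems, and it has recently been applied to generative models as well~\cite{MCFV26}.

The existing theory concerns zero temperature. Cameron, Kohn, and Vanden-Eijnden~\cite{CKV11} studied the long time behavior of curves under gradient descent. Van Koten and Luskin~\cite{VKL19} proved that the discrete string method converges locally to a small neighborhood of a MEP. Liu, Chen, and Ortner~\cite{LCO1,LCO2} proved a linearized stability estimate for MEPs and an optimal error bound for discrete stationary paths. Methods that involve sampling, FTS among them, were left open in~\cite{VKL19}, and we know of no convergence theorem for FTS.

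We prove such a theorem, and we show that convergence depends on a competition that is absent at zero temperature. When a string bends, its Voronoi cells widen on the outside of the bend, and their centroids move outward. This increases the bending. For example, about a straight path in a valley of transverse stiffness $\lambda$, a small normal displacement $u$ formally obeys
\[
u_t=\Big(\nu-\frac T\lambda\Big)u_{ss}+\frac{V_s}{\lambda}\,u_s-u ,
\]
where $s$ is arc length, $V$ is the potential, and $\nu$ is the strength of the smoothing. For $\nu<T/\lambda$, this is a backward heat equation.

We identify the exact threshold $\nu_*$ for curved paths, in any dimension and at any temperature; see~\eqref{eq: threshold}. Above it, the discrete iteration converges to a fixed point within $O(N^{-2})$ of any spectrally stable limiting curve, where $N+1$ is the number of images. The rate and the basin of attraction do not depend on $N$, and small sampling errors do not accumulate (Theorem~\ref{thm: convergence}). Below it, perturbations as small as $\exp(-cN^2)$ expel the string from an $O(N^{-1})$ neighborhood of the curve (Theorem~\ref{thm: instability}). Principal curves always lie below the threshold. Thus, the smoothing cannot be allowed to vanish as images are added, although it does vanish under the usual scaling.

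At low temperature, we derive all of the hypotheses from properties of a MEP (Theorem~\ref{thm: low temperature}). The threshold is then asymptotic to $T/\lambda_\perp$, and above it a stable limiting curve exists within $O(\nu)$ of the MEP.

Two results in statistics anticipate the instability. Duchamp and Stuetzle~\cite{DS96} showed that planar principal curves are saddle points of the mean squared distance. Kirov and Slep\v{c}ev~\cite{KS17} found a variance threshold for straight segments to be stable critical points of a length-penalized functional. Both results are statements about a second variation. They do not apply to FTS, whose smoothing term does not come from that functional; cf.\ Remark~\ref{rem: comparison}.

Our convergence result is local, like that of~\cite{VKL19}. We let $N\to\infty$ at fixed temperature, and the basin of attraction may depend on $T$. We fix the endpoints and confine the sampling to a neighborhood of each image. We do not treat the borderline case $\nu=\nu_*$, paths with kinks, or the string method in collective variables.

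\section{The Finite Temperature String Method}

Let $d\ge2$, let $V\in C^\infty(\Real^d)$, and let $T>0$. Fix distinct points $m,m'\in\Real^d$. A \emph{string} is a sequence $x=(x_0,\dots,x_N)$ in $\Real^d$ with $x_0=m$ and $x_N=m'$. We write $Ix$ for the polygon through its images and $\hd$ for the Hausdorff distance. We set $h=1/N$, and we identify a function on $[0,1]$ with its values at the nodes $ih$. Define
\[
\p w_i=\frac{w_{i+1}-w_i}{h},\qquad \p_0w_i=\frac{w_{i+1}-w_{i-1}}{2h},\qquad \p^2w_i=\frac{w_{i+1}-2w_i+w_{i-1}}{h^2},
\]
and let $\|w\|^2=h\sum_i|w_i|^2$ and $\|w\|_\infty=\max_i|w_i|$. For functions on an interval, $\|\cdot\|$ is the $L^2$ norm. If $w_0=w_N=0$, then
\begin{equation}\label{eq: norms}
\|w\|_\infty\le\|\p w\|\le\|\p w\|_\infty\le\|\p^2w\|,\qquad \|\p w\|\le\frac2h\|w\|,\qquad \|\p^2w\|_\infty\le\frac{2}{h^{3/2}}\|\p w\|.
\end{equation}

Fix a \emph{sampling radius} $r>0$ and a smooth radial function $\chi\ge0$ that equals one for $|z|\le r/2$ and vanishes for $|z|\ge r$. The displacement from the image $x_i$ to the centroid of its Voronoi cell is
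\[
G_i(x)=\frac{\int_{\mathscr V_i}z\,\chi(z)e^{-V(x_i+z)/T}\,dz}{\int_{\mathscr V_i}\chi(z)e^{-V(x_i+z)/T}\,dz},
\qquad \mathscr V_i=\{z:|z|\le|x_i+z-x_j|\text{ for all }j\}.
\]
The cutoff excludes distant wells that happen to lie in the cell but that a sampler started at $x_i$ would not visit.

Let $\ell_i(x)=\sum_{j<i}|x_{j+1}-x_j|$. The \emph{reparametrization} $Rx$ is the string whose $i$'th image lies on $Ix$ at arc length $ih\,\ell_N(x)$. Thus, $R$ slides the $i$'th image along the polygon by the signed distance
\[
a_i(x)=ih\,\ell_N(x)-\ell_i(x).
\]
We call $x$ \emph{equilateral} if $a(x)=0$.

Choose a \emph{smoothing parameter} $\sigma\ge0$ and a time step $\Delta t=\theta h^2$ with $0<\theta\le1$. One step of FTS takes $x$ to $x^+=Ry$, where the string $y$ solves
\[
y_i=x_i+\Delta t\,(G_i(x)+\xi_i)+\sigma\Delta t\,\p^2y_i\qquad\text{for }0<i<N .
\]
Here, $\xi_i$ is the \emph{sampling error} in the estimate of the centroid. We write $x^n$ for the iterates and $\xi^n$ for the errors. In~\cite{VEV09}, the weight $\sigma\Delta tN^2$ of the second difference is taken proportional to $N\Delta t$, so that $\sigma$ is proportional to $1/N$.

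Set $F_i(x)=G_i(x)+\sigma\p^2x_i$ for $0<i<N$, and let $F$ and $\xi$ vanish at $i=0,N$. Then
\[
y=x+\Delta t\,M(F(x)+\xi),\qquad M=(1-\sigma\Delta t\,\p^2)^{-1},
\]
where the inverse is taken with zero boundary values. The operator $M$ does not increase $\|w\|$, $\|w\|_\infty$, or $\|\p w\|$. In the first two norms, $M-1$ has norm at most $4\sigma\theta$.

We now describe the limit as $N\to\infty$. For a point $x\in\Real^d$ and a unit vector $\tau$, let $\mu(x,\tau)$ and $\Sigma(x,\tau)$ be the mean and covariance of the probability measure on $\tau^\perp$ with density proportional to $\chi(y)e^{-V(x+y)/T}$. Given $p\ne0$ and $q$, set $\tau=p/|p|$, $P=1-\tau\tau^{\mathsf T}$, and $\kappa=Pq/|p|^2$. The cells of a fine string are thin wedges with thickness proportional to $1-\kappa\cdot y$. Weighting the measure by this factor gives the centroid
\begin{equation}\label{eq: centroid}
G(x,p,q)=\mu-\hat\Sigma\kappa,\qquad\text{where }\hat\Sigma=\Sigma/J\text{ and }J=1-\mu\cdot\kappa;
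\end{equation}
cf.\ Lemma~\ref{lem: local}. Similar formulas appear in the differential equations for principal curves~\cite{DS96,BBGS21}. For a path $\phi$, we set $F(\phi)=G(\phi,\phi',\phi'')+\sigma\phi''$. Then $\tau$ and $\kappa$ are the unit tangent and curvature vector of $\phi$.

\begin{definition}
Let $\phi\in C^3([0,1];\Real^d)$ run from $m$ to $m'$ with constant speed $L$. We call $\phi$ \emph{admissible} if
\begin{equation}\label{eq: admissible}
r|\kappa|<1\quad\text{and}\quad 2r\,|P(\alpha)(\phi(\beta)-\phi(\alpha))|<|\phi(\beta)-\phi(\alpha)|^2\ \text{ for all }\alpha\ne\beta .
\end{equation}
We call $\phi$ \emph{self-consistent} if it is admissible and $F(\phi)=0$. A \emph{principal curve} is a self-consistent curve with $\sigma=0$.
\end{definition}

Condition~\eqref{eq: admissible} is a form of Federer's reach condition~\cite{Federer}. It keeps the normal discs of radius $r$ apart, and it implies $J>0$. For a self-consistent curve, we define the \emph{smoothing strength} and the \emph{threshold} by
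\begin{equation}\label{eq: threshold}
\nu=\sigma L^2\qquad\text{and}\qquad \nu_*=\max_{\alpha\in[0,1]}\frac{\lambda_{\max}(\Sigma)}{1-\mu\cdot\kappa},
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue. In this notation, $F(\phi)=0$ reads
\begin{equation}\label{eq: self consistency}
\mu+(\nu-\hat\Sigma)\kappa=0 .
\end{equation}

\section{Local Stability of Self-Consistent Curves}

In this section, we linearize the continuum dynamics, construct a Lyapunov function, and then show that stable curves exist at low temperature.

Let $\phi$ be self-consistent. Let $E(\alpha)$ be a $C^2$ family of $d\times(d-1)$ matrices whose columns are an orthonormal basis of $\tau(\alpha)^\perp$. We use $E$ to identify $\tau^\perp$ with $\Real^{d-1}$. The derivative of $F$ at $\phi$ is
\[
DF(\phi)w=(\sigma+G_q)w''+G_pw'+G_xw .
\]
Reparametrization keeps the speed constant, so it determines the tangential part of a perturbation from the normal part. For $v\in H^2\cap H^1_0([0,1];\Real^{d-1})$, let $\Lambda v$ be the unique $w\in H^2\cap H^1_0$ with $E^{\mathsf T}w=v$ and $(\tau\cdot w')'=0$. Explicitly, $\Lambda v=Ev+\psi\tau$, where $\psi''=-(\tau\cdot E'v)'$ and $\psi$ vanishes at the ends. The \emph{linearized operator} is
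\[
\LL v=E^{\mathsf T}DF(\phi)\Lambda v=Bv''+\LL_1v,\qquad B=E^{\mathsf T}(\sigma+G_q)E,
\]
where $\LL_1:H^1_0\to L^2$ is bounded. Note that $\sigma+G_q$ preserves $\tau^\perp$ and maps $\tau$ to $\sigma\tau$.

The matrix $B$ is not symmetric in general. The next lemma shows that it can be symmetrized, and it is the source of the formula for $\nu_*$.

\begin{lemma}\label{lem: symmetrizer}
There is a $C^1$ family of symmetric positive definite matrices $\Gamma(\alpha)$ such that
\[
\Gamma B=L^{-2}(\nu\hat\Sigma^{-1}-1).
\]
In particular, $\Gamma B$ is everywhere positive definite if $\nu>\nu_*$, and it has a negative eigenvalue somewhere if $\nu<\nu_*$.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq: centroid} gives $L^2B=\nu-\hat\Sigma-J^{-1}\hat\Sigma\kappa\mu^{\mathsf T}$. By~\eqref{eq: self consistency}, $\mu^{\mathsf T}=-\kappa^{\mathsf T}(\nu-\hat\Sigma)$. Therefore,
\[
L^2B=(1+J^{-1}\hat\Sigma\kappa\kappa^{\mathsf T})(\nu-\hat\Sigma)=(\hat\Sigma+J^{-1}\hat\Sigma\kappa\kappa^{\mathsf T}\hat\Sigma)(\nu\hat\Sigma^{-1}-1).
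\]
Let $\Gamma$ be the inverse of the first factor on the right.
\end{proof}

\begin{definition}
A self-consistent curve is \emph{stable} if $\nu>\nu_*$ and every eigenvalue of $\LL$ has negative real part.
\end{definition}

When $\nu>\nu_*$, the matrix $\sigma+G_q$ is invertible, so the equation $F(\phi)=0$ can be solved locally for $\phi''$. In that case $\phi$ is $C^\infty$, and we take $E$ to be $C^\infty$.

\begin{lemma}\label{lem: lyapunov}
If $\phi$ is stable, then there exist $c>0$ and a bounded, symmetric, nonnegative operator $\WW$ on $L^2$ such that
\[
\langle\WW v-(\Gamma v')',\LL v\rangle\le-c\|v\|_{H^2}^2\qquad\text{for all }v\in H^2\cap H^1_0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: symmetrizer} and interpolation, $-\langle(\Gamma v')',\LL v\rangle\le-c\|v\|_{H^2}^2+C\|v\|^2$. Also, the form $-\langle\Gamma\LL v,\tilde v\rangle$ is bounded on $H^1_0$ and satisfies G\aa rding's inequality. Hence $\LL$ has compact resolvent and generates an analytic semigroup on $L^2$. Its spectrum lies in a half plane $\operatorname{Re}z\le-c$, so the semigroup decays exponentially~\cite[Theorem~1.3.4]{Henry}. The operator $\WW=2C\int_0^\infty e^{t\LL^*}e^{t\LL}\,dt$ satisfies $\langle\WW v,\LL v\rangle=-C\|v\|^2$. Adding the two relations proves the lemma.
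\end{proof}

We now turn to low temperatures. We consider a MEP with the following properties.

\begin{assumption}\label{asm: mep}
The path $\gamma\in C^3([0,L_0];\Real^d)$ is injective, has unit speed, and joins the local minima $m$ and $m'$. It satisfies $\nabla V(\gamma)=\omega\gamma'$, where $\omega=(V\circ\gamma)'$, and all zeros of $\omega$ are simple. The restriction $H(s)$ of $\nabla^2V(\gamma(s))$ to $\gamma'(s)^\perp$ is positive definite for all $s$. At each zero of $\omega$, we have $\omega'<2\lambda_{\min}(H)$.
\end{assumption}

Such a path may cross several saddles of index one. The last condition is automatic at a saddle, and it holds at a minimum if $\gamma$ is tangent to the softest mode there, as is assumed in~\cite{LCO1,LCO2}. The $C^3$ regularity is also assumed in~\cite{LCO2}. We define
\[
\lambda_\perp=\min_s\lambda_{\min}(H(s))\qquad\text{and}\qquad\eps=\sigma L_0^2 .
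\]
We express $H$ in a parallel orthonormal frame $E_0$ normal to $\gamma$, so that $E_0'=-\gamma'k^{\mathsf T}$ with $k=E_0^{\mathsf T}\gamma''$. The leading part of the linearized problem will be
\[
\LL_0w=\eps\Big(1-\frac T\eps H^{-1}\Big)w''+\omega H^{-1}w'-w .
\]
This operator degenerates at the critical points as $\eps\to0$, so we use the weighted norm
\[
\|w\|_\eps=\|w\|_\infty+\|\rho\,w'\|_\infty+\eps\|w''\|_\infty,\qquad\rho=|\omega|+\sqrt\eps .
\]

\begin{lemma}\label{lem: uniform}
Let $\eta>0$. There is a constant $C_1$ such that, for all small $\eps$ and all $0\le T\le\eps\lambda_\perp/(1+\eta)$, the operator $\LL_0$ is a bijection from $\{w\in C^2:w(0)=w(L_0)=0\}$ onto $C^0$, and $\|w\|_\eps\le C_1\|\LL_0w\|_\infty$.
\end{lemma}

\begin{proof}
We bound the derivatives by a barrier argument and the function itself by rescaling. The details are in Appendix~\ref{apx: uniform}.
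\end{proof}

\begin{theorem}\label{thm: low temperature}
Let Assumption~\ref{asm: mep} hold, and let $0<\eta<1$. For every sufficiently small sampling radius $r$, there exist $\eps_0,c,C>0$ such that the following statements hold for $T,\eps\le\eps_0$.
\begin{enumerate}
\item If $\eps\ge(1+\eta)T/\lambda_\perp$, then there is a stable self-consistent curve $\phi$ with $\hd(\phi,\gamma)\le C\eps$. Every eigenvalue of $\LL$ has real part at most $-c$.
\item If $\eps\le(1-\eta)T/\lambda_\perp$, then every self-consistent curve with $\|\phi-\gamma(L_0\,\cdot)\|_{C^1}\le\eps_0$ has $\nu<\nu_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first expand the moments. For small $r$ and for $(x,\tau)$ near some $(\gamma(s),\gamma'(s))$, the function $y\mapsto V(x+y)$ is uniformly convex on the disc $\{y\perp\tau,\ |y|\le r\}$. It has a minimizer $y_0(x,\tau)$ with $|y_0|<r/4$ and a Hessian $H_0(x,\tau)$ there. Substitute $y=y_0+\sqrt T\,y'$. By Gaussian domination, the resulting integrals are smooth in $(x,\tau,\sqrt T)$ up to $T=0$, and changing the sign of $\sqrt T$ amounts to changing the sign of $y'$. Hence
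\begin{equation}\label{eq: laplace}
\mu=y_0+T\mu_1\qquad\text{and}\qquad\Sigma=T(H_0^{-1}+T\Sigma_1),
\end{equation}
where $\mu_1$, $\Sigma_1$, and their first derivatives in $(x,\tau)$ are bounded uniformly in $T$. The limit of $\mu_1$ as $T\to0$ does not depend on $\chi$.

The second statement follows at once. Indeed, $y_0=0$ along $\gamma$, so $|\mu|\le C\eps_0$ along $\phi$, while $|\kappa|<1/r$. Thus $\nu_*=(T/\lambda_\perp)(1+O(\eps_0))$ and $\nu=\eps(1+O(\eps_0))$.

For the first statement, we look for the curve in the form $X=\gamma+E_0u$, with $u$ vanishing at the ends. Then $X'=(1-k\cdot u)\gamma'+E_0u'$. Define
\[
\mathscr N(X)=\mu+(\sigma L(X)^2-\hat\Sigma)\kappa\qquad\text{and}\qquad\Phi(u)=E_0^{\mathsf T}\mathscr N(X),
\]
where $L(X)$ is the length of $X$. The field $\mathscr N(X)$ is normal to $X$, so for $u$ small in $C^1$, equation~\eqref{eq: self consistency} is equivalent to $\Phi(u)=0$. By~\eqref{eq: laplace}, $\|\Phi(0)\|_\infty\le C_0\eps$ for small $\eps$, with $C_0$ independent of $r$. Set $K=2C_0C_1$, and consider the ball $\|u\|_\eps\le K\eps$. On this ball,
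\[
|u|\le K\eps,\qquad|u'|\le K\eps/\rho\le K\sqrt\eps,\qquad|u''|\le K .
\]
We claim that $D\Phi(u)=\LL_0+\RR$ on the ball, where
\begin{equation}\label{eq: remainder}
|\RR w|\le C\Big(\eps^{3/2}|w''|+\eps|w'|+\frac\eps\rho|w|+\eps\|w'\|_{L^1}\Big).
\end{equation}

To see this, note that $P\nabla V(X+y_0)=0$, so $P\nabla V(X)=-\big(\int_0^1P\nabla^2V(X+ty_0)\,dt\big)y_0$. Moreover,
\[
P\nabla V(X)=\omega P\gamma'+P\big(\nabla V(\gamma+E_0u)-\nabla V(\gamma)\big).
\]
The vector $P\gamma'$ vanishes when $u'=0$, and it equals $-E_0u'$ to first order. It follows that
\[
E_0^{\mathsf T}y_0=\omega\,Y_1(s,u,u')\,u'-Y_2(s,u,u')\,u,
\]
where the matrices $Y_j$ are smooth in $(u,u')$, with $Y_1(s,0,0)=H^{-1}$ and $Y_2(s,0,0)=1$. In particular, $\mu=O(\eps)$. The derivative of $E_0^{\mathsf T}y_0$ in $u$ is $-1+O(\eps/\rho)$. Its derivative in $u'$ is $\omega H^{-1}+O(|u|+|\omega||u'|)=\omega H^{-1}+O(\eps)$.

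The other terms of $\mathscr N$ are $T\mu_1+(\sigma L(X)^2-\hat\Sigma)\kappa$. Since $T\le C\eps$ and $u''$ is bounded, their derivatives in $u$ and $u'$ are $O(\eps)$. Their derivative in $u''$ contributes $\eps-TH^{-1}+O(\eps^{3/2})$. Finally, the variation of $L(X)$ is at most $C\|w'\|_{L^1}$, and it is multiplied by $O(\eps)$. This proves~\eqref{eq: remainder}.

By~\eqref{eq: remainder}, $\|\RR w\|_\infty\le C\sqrt\eps\,\|w\|_\eps$. Therefore, by Lemma~\ref{lem: uniform}, the map $u\mapsto u-\LL_0^{-1}\Phi(u)$ is a contraction of the ball into itself for small $\eps$. Let $u$ be its fixed point, and let $\phi$ be the constant speed parametrization of $X$. Then $\hd(\phi,\gamma)\le K\eps$. The curve $\phi$ is $C^1$ close to the embedded curve $\gamma$, and its curvature is bounded independently of $r$, so~\eqref{eq: admissible} holds for small $r$. Also,
\[
\nu=\eps(1+O(\sqrt\eps))>\frac{T}{\lambda_\perp}(1+O(\sqrt\eps))=\nu_* .
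\]
As noted above, this implies that $\phi$ is smooth.

It remains to locate the spectrum. Suppose that $\LL v=zv$ with $v\ne0$. The variation $\Lambda v$ keeps the speed constant to first order, so $F$ and $\mathscr N$ have the same derivative in this direction. The field $\mathscr N$ is independent of parametrization and vanishes on $\phi$. Hence its derivative is normal to $\phi$ and depends only on the normal part of the variation. Define $w\in C^2$ by $PE_0w=Ev$ at corresponding points of $X$ and $\phi$. Then $D\Phi(u)w=zE_0^{\mathsf T}PE_0w$. Since $E_0^{\mathsf T}PE_0=1+O(|u'|^2)=1+O(\eps)$, we obtain
\[
zw=\LL_0w+\RR'w,
\]
where $\RR'$ also satisfies~\eqref{eq: remainder}. The zeros of $\omega$ are simple, so $\|\eps/\rho\|\le C\eps^{3/4}$. Thus,
\begin{equation}\label{eq: remainder L2}
\|\RR'w\|\le C\big(\eps^{3/2}\|w''\|+\eps^{3/4}\|w'\|\big).
\end{equation}

Let $\Theta=\exp(K_1V(\gamma))$, so that $\Theta'=K_1\omega\Theta$. Multiply the eigenvalue equation by $-(\Theta\bar w')'$, integrate, and take real parts. There are no boundary terms, because $w$ and $\omega$ vanish at the ends. The left side gives $\operatorname{Re}z\int\Theta|w'|^2$. The terms $\omega H^{-1}w'-w$ give
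\[
\int\Theta\,\bar w'\cdot\Big(\tfrac12\omega'H^{-1}+\tfrac12\omega(H^{-1})'-\tfrac12K_1\omega^2H^{-1}-1\Big)w' .
\]
Near the zeros of $\omega$, the matrix is negative definite by Assumption~\ref{asm: mep}. Elsewhere, it is negative definite once $K_1$ is large. Fix such a $K_1$, which is independent of $\eps$. Since $1-(T/\eps)H^{-1}\ge\eta/(1+\eta)$, the second order term gives at most $-c\eps\|w''\|^2+C\eps\|w'\|^2$. By~\eqref{eq: remainder L2}, the remainder gives at most $C\eps^{1/4}(\|w'\|^2+\eps\|w''\|^2)$. We conclude that $\operatorname{Re}z\le-c$ for small $\eps$.
\end{proof}

\begin{remark}\label{rem: comparison}
For a straight segment in the plane, Kirov and Slep\v{c}ev~\cite[Section~3]{KS17} compare the length penalty with the product of the linear density and the mean squared projection distance. When $\kappa=0$, the condition $\nu>\nu_*$ is the analogue of theirs. For a curved path, the threshold acquires the factor $1/J$, and the sign of the principal part no longer settles stability, since the drift and lower order terms matter as well. At low temperature, the drift is much larger than the diffusion. We control it above by the weight $\Theta$.
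\end{remark}

\section{Convergence of the Finite Temperature String Method}

We now pass to the discrete iteration. As in~\cite{VKL19}, a Lyapunov function for the continuum problem keeps errors from accumulating. The new difficulty is that the centroid depends nonlinearly on the curvature of the string, so closeness in Hausdorff distance is not enough. We must keep the second differences under control for all time.

Fix a self-consistent curve $\phi$, and define the sets of strings
\[
\bS_\delta=\{x:\|\p^2(x-\phi)\|_\infty\le\delta\}\qquad\text{and}\qquad\bK_\delta=\{x\in\bS_\delta:\|a(x)\|_\infty\le\delta\Delta t\}.
\]
From now on, $\delta$ is small and $h\le\delta$. Unless stated otherwise, constants may depend on $V$, $T$, $\chi$, $\sigma$, and $\phi$, but not on $N$, $\theta$, or $\delta$. Given two strings $x$ and $\tilde x$, we write
\[
w=x-\tilde x,\qquad u=E^{\mathsf T}w,\qquad b=\frac{a(x)-a(\tilde x)}{\Delta t}.
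\]
The same quantities after one step carry the superscript $+$.

\begin{lemma}\label{lem: local}
There is a function $G_h(x,p,q)$, jointly smooth in $(x,p,q,h)$ near the set $\{(\phi,\phi',\phi'',0)(\alpha)\}$ and even in $h$, such that $G_0=G$ and
\[
G_i(x)=G_h(x_i,\p_0x_i,\p^2x_i)\qquad\text{for }x\in\bS_\delta\text{ and }0<i<N .
\]
\end{lemma}

\begin{proof}
On the support of $\chi$, only the two neighbors of $x_i$ contribute faces to its cell, and one can integrate over the resulting wedge in explicit coordinates. See Appendix~\ref{apx: local}.
\end{proof}

By the mean value theorem, for $x,\tilde x\in\bS_\delta$ we have $\|F(x)\|_\infty\le C\delta$ and
\begin{equation}\label{eq: linearization}
F(x)-F(\tilde x)=(\sigma+G_q)\p^2w+G_p\p_0w+G_xw+O\big(\delta(|\p^2w|+|\p_0w|+|w|)\big)
\end{equation}
at each interior node, with the coefficients evaluated on $\phi$. Both statements remain true if the method is run with any smoothing parameter within $\delta$ of $\sigma$.

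Next, we show that $u$ and $b$ control the tangential part of $w$.

\begin{lemma}\label{lem: tangential}
For $x,\tilde x\in\bS_\delta$, we have
\begin{equation}\label{eq: tangential}
|\tau\cdot\p^2w+\tau'\cdot\p_0w+\Delta t\,\p^2b|\le C\delta(|\p^2w|+|\p_0w|)
\end{equation}
at each interior node. Moreover,
\begin{equation}\label{eq: coordinates}
\|\p w\|\le C(\|\p u\|+\theta h\|b\|)\qquad\text{and}\qquad\|\p^2w\|\le C(\|\p^2u\|+\theta\|b\|).
\end{equation}
\end{lemma}

\begin{proof}
With $p=\p_0x_i$ and $q=\p^2x_i$, we have
\[
-\p^2a_i(x)=\frac{|\p x_i|-|\p x_{i-1}|}{h}=\frac{2p\cdot q}{|p+hq/2|+|p-hq/2|}.
\]
At $(p,q,h)=(\phi',\phi'',0)$, the gradients of the right side in $p$ and $q$ are $\tau'$ and $\tau$. The mean value theorem gives~\eqref{eq: tangential}.

Since $\p a_i(x)=\ell_N(x)-|\p x_i|$, the quantity $|\p x_i|-|\p\tilde x_i|+\Delta t\,\p b_i$ does not depend on $i$. Also, $|\p x_i|-|\p\tilde x_i|=\tau_i\cdot\p w_i+O(\delta|\p w_i|)$. Let $\psi=\tau\cdot w$. Then $\p\psi_i=\tau_i\cdot\p w_i+\p\tau_i\cdot w_{i+1}$, and $\p\tau_i\cdot\tau_{i+1}=O(h)$. Therefore,
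\[
\p\psi_i=\text{const}-\Delta t\,\p b_i+O(\delta|\p w_i|+|u_{i+1}|+h|w_{i+1}|).
\]
The sequence $\p\psi$ has mean zero, so $\|\p\psi\|\le2\theta h\|b\|+C\delta\|\p w\|+C\|u\|$. Since $w=Eu+\psi\tau$, the first bound in~\eqref{eq: coordinates} follows for small $\delta$. The second follows from the first, from~\eqref{eq: tangential}, and from $\|E^{\mathsf T}\p^2w-\p^2u\|\le C\|\p w\|$.
\end{proof}

The operator $R$ is not differentiable, since an image may slide along either adjacent edge. The next lemma shows that its effect on the normal displacement is a small Lipschitz perturbation. We write $(a)_\pm$ for the positive and negative parts of a number $a$.

\begin{lemma}\label{lem: step}
Let $x,\tilde x\in\bK_\delta$, let $\|\xi\|_\infty,\|\tilde\xi\|_\infty\le\delta$, and let the smoothing parameter be within $\delta$ of $\sigma$. Then $y,x^+\in\bS_{C\delta}$, and
\begin{gather}
x_i^+=y_i+(a_i(y))_+t_i-(a_i(y))_-t_{i-1},\qquad\text{where }t_i=\p y_i/|\p y_i|,\label{eq: slide}\\
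\|E^{\mathsf T}(x^+-y)\|_\infty\le C\delta^2\Delta t,\qquad\|a(x^+)\|_\infty\le Ch\delta\Delta t .\label{eq: one string}
\end{gather}
Moreover, with $Z=\|\p^2w\|+\|b\|+\|\xi-\tilde\xi\|$,
\begin{equation}\label{eq: two strings}
\Big\|\frac{u^+-u}{\Delta t}-E^{\mathsf T}M\big(F(x)-F(\tilde x)+\xi-\tilde\xi\big)\Big\|\le C\delta Z,\qquad\|b^+\|\le ChZ .
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{apx: step}.
\end{proof}

Suppose now that $\phi$ is stable. Let $\Pi u$ be the function that equals $u_i$ on $|\alpha-ih|<h/2$ for $0<i<N$ and vanishes elsewhere. We define a Lyapunov function on pairs of strings by
\[
W(x,\tilde x)=W_0(u)+\Delta t\|b\|^2,\qquad W_0(u)=h\sum_{i=0}^{N-1}\p u_i\cdot\Gamma_i\p u_i+\langle\WW\Pi u,\Pi u\rangle .
\]
By~\eqref{eq: coordinates}, for $x,\tilde x\in\bS_{C\delta}$,
\begin{equation}\label{eq: equivalence}
c\|\p w\|^2\le W(x,\tilde x)\le C\|\p w\|^2+\Delta t\|b\|^2 .
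\end{equation}

\begin{lemma}\label{lem: contraction}
Let $\phi$ be stable, let $\delta$ and $\theta$ be sufficiently small, and let $h\le\delta^2$. If $x,\tilde x\in\bK_\delta$ and $\|\xi\|_\infty,\|\tilde\xi\|_\infty\le\delta$, then
\[
W(x^+,\tilde x^+)\le(1-c\Delta t)\,W(x,\tilde x)+C\Delta t\,\|\xi-\tilde\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\hat w\in H^2\cap H^1_0$ solve $\hat w''=\Pi\p^2w$, and let $v=E^{\mathsf T}\hat w$. The derivative $\hat w'$ is the linear interpolant of the values $\p w_i$ at the points $(i+\frac12)h$, extended as a constant to the two end half cells. Hence
\[
\|\hat w-\Pi w\|+\|\hat w'-\Pi\p_0w\|\le Ch^{1/2}\|\p^2w\|\le C\delta Z .
\]
Thus, any linear combination of $w$, $\p_0w$, and $\p^2w$ with smooth coefficients agrees with its continuum counterpart up to $C\delta Z$ in $L^2$.

We have $\hat w-\Lambda v=\psi\tau$, where $\psi$ vanishes at the ends and $\psi''=(\tau\cdot\hat w')'$. Since $\|\Delta t\,\p^2b\|\le4\theta\|b\|$, inequality~\eqref{eq: tangential} gives
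\[
\|\hat w-\Lambda v\|_{H^2}\le C(\delta+\theta)Z,\qquad\text{and so}\qquad\|\p^2w\|\le C\|v\|_{H^2}+C(\delta+\theta)Z .
\]
Let $g=(u^+-u)/\Delta t$. By~\eqref{eq: linearization}, \eqref{eq: two strings}, and the bound on $M-1$,
\[
\|g\|\le CZ\qquad\text{and}\qquad\|\Pi g-\LL v\|\le C(\delta+\theta)Z+C\|\xi-\tilde\xi\| .
\]
Expand the quadratic form $W_0(u+\Delta t\,g)$, and sum by parts in the cross term. Since $\Delta t^2W_0(g)\le C\theta\Delta t\|g\|^2$, we find that
\[
W_0(u^+)-W_0(u)\le2\Delta t\,\langle\WW v-(\Gamma v')',\Pi g\rangle+C(\delta+\theta)\Delta t\,Z^2 .
\]
Lemma~\ref{lem: lyapunov} and the bound $\|b^+\|\le ChZ$ now yield
\[
\frac{W(x^+,\tilde x^+)-W(x,\tilde x)}{\Delta t}\le-c\|\p^2w\|^2-\|b\|^2+C(\delta+\theta)Z^2+CZ\|\xi-\tilde\xi\| .
\]
For small $\delta$ and $\theta$, the right side is at most $-c(\|\p^2w\|^2+\|b\|^2)+C\|\xi-\tilde\xi\|^2$. The result follows from~\eqref{eq: equivalence}.
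\end{proof}

Our last lemma supplies initial data and a comparison string.

\begin{lemma}\label{lem: polygon}
Let $\psi$ be a $C^\infty$ path of constant speed from $m$ to $m'$. For large $N$, there is an equilateral string $x$ inscribed in $\psi$ with $\|\p^2(x-\psi)\|_\infty\le C_\psi h^2$.
\end{lemma}

\begin{proof}
Extend $\psi$ slightly beyond $\alpha=1$, with the same speed $L_\psi$. Since $\psi'\cdot\psi''=0$, we have $|\psi(\alpha+s)-\psi(\alpha)|=L_\psi s(1+s^2k_1(\alpha,s))$ for small $s>0$, with $k_1$ smooth. Thus, a chord of length $L_\psi\beta$ corresponds to $s=\beta+\beta^3k_2(\alpha,\beta)$, with $k_2$ smooth. Set $\alpha_0=0$ and $\alpha_{i+1}=\alpha_i+\beta+\beta^3k_2(\alpha_i,\beta)$. By the intermediate value theorem, $\alpha_N=1$ for some $\beta=h+O(h^3)$. The sequence $\alpha_i-ih$ is then $O(h^2)$, and so are its first and second difference quotients. Take $x_i=\psi(\alpha_i)$.
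\end{proof}

We can now prove convergence. The idea is to apply Lemma~\ref{lem: contraction} to consecutive iterates. This bounds the velocity of the string, and the equation then bounds its curvature.

\begin{theorem}\label{thm: convergence}
Let $\phi$ be a stable self-consistent curve. For every sufficiently small $\theta$, there exist $\delta_*,N_0,c,C>0$, independent of $N$, such that the following holds for $N\ge N_0$. FTS with exact sampling has a fixed point $x^*$ with
\[
\|\p(x^*-\phi)\|\le Ch^2 .
\]
Suppose that $x^0$ is equilateral with
\begin{equation}\label{eq: initial}
\|\p^2(x^0-\phi)\|_\infty+\|\p F(x^0)\|\le\delta_*,
\end{equation}
and that $\bar\xi:=\sup_n\|\xi^n\|_\infty\le ch^{3/2}$. Then for all $n\ge0$,
\[
\|\p(x^n-x^*)\|\le C(e^{-cn\Delta t}+\bar\xi)\qquad\text{and}\qquad\hd(Ix^n,\phi)\le C(e^{-cn\Delta t}+h^2+\bar\xi).
\]
If in addition $\xi^n\to0$, then $x^n\to x^*$.
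\end{theorem}

\begin{proof}
Assume first that $\xi^n=0$ for all $n$. Let $\varrho=\delta_*/\sqrt\theta$. We will choose $\delta$ and $\theta$ small, then $\varrho\le\delta$ small, and then $h\le\min\{\delta^2,\delta_*\}$ small. We claim that $x^n\in\bK_{\delta/2}$ for all $n$.

In the first step, $\|\p(y-x^0)\|\le\delta_*\Delta t$. Since $x^0$ is equilateral, $\p a(y)$ is the mean zero part of $|\p x^0|-|\p y|$, so $\|\p a(y)\|\le\delta_*\Delta t$. The vectors $t_i$ in~\eqref{eq: slide} satisfy $\|\p t\|_\infty\le C$, and therefore $\|\p(x^1-x^0)\|\le C\delta_*\Delta t$. Applying~\eqref{eq: one string} with $\delta_*$ in place of $\delta$ gives $\|a(x^1)\|_\infty\le Ch\delta_*\Delta t$. By~\eqref{eq: equivalence},
\[
W(x^1,x^0)\le C\varrho^2\Delta t^2 .
\]

Suppose that $x^0,\dots,x^n\in\bK_{\delta/2}$. Lemma~\ref{lem: contraction} and~\eqref{eq: equivalence} imply
\begin{equation}\label{eq: velocity}
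\|\p(x^{k+1}-x^k)\|\le C\varrho\,\Delta t\,e^{-ck\Delta t}\qquad\text{for }k\le n .
\end{equation}
Let $w=x^n-\phi$. Summing~\eqref{eq: velocity} gives $\|\p w\|\le C\varrho$. Hence
\[
\|\p w\|_\infty^2\le\|\p w\|^2+2\|\p w\|\,\|\p^2w\|\le C\varrho\delta .
\]
By~\eqref{eq: velocity} with $k=n$, by~\eqref{eq: one string}, and by the bound on $M-1$,
\[
\|E^{\mathsf T}F(x^n)\|_\infty\le C(\varrho+\delta^2+\theta\delta).
\]
The samples of $\phi$ satisfy $F=O(h)$ and $\p^2a=O(h)$, while $|\p^2a(x^n)|\le4\theta\delta$. We apply~\eqref{eq: linearization} and~\eqref{eq: tangential} to the pair $(x^n,\phi)$. Since $B$ is invertible, the first bounds the normal part of $\p^2w$. The second bounds its tangential part. Together they give
\[
\|\p^2w\|_\infty\le C\big(\delta^2+\theta\delta+\sqrt{\varrho\delta}\big).
\]
Also, $\|\p^2(x^{n+1}-x^n)\|_\infty\le C\theta\varrho$ by~\eqref{eq: velocity}. With the parameters chosen in the stated order, $x^{n+1}\in\bS_{\delta/2}$. Then $x^{n+1}\in\bK_{\delta/2}$ by~\eqref{eq: one string}, which proves the claim.

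It follows that~\eqref{eq: velocity} holds for all $k$. Thus, $x^n$ converges to some $x^*\in\bK_{\delta/2}$, with $\|\p(x^n-x^*)\|\le Ce^{-cn\Delta t}$. The limit is a fixed point by continuity, and it is the only one in $\bK_\delta$ by Lemma~\ref{lem: contraction}.

Let $\bar x$ be the equilateral string inscribed in $\phi$ given by Lemma~\ref{lem: polygon}. Since $G_h$ is even in $h$, we have $\|F(\bar x)\|_\infty\le Ch^2$. In particular, $\bar x$ satisfies~\eqref{eq: initial} for large $N$, so $x^*$ exists. Now $\bar x$ is an exact fixed point of FTS with sampling error $-F(\bar x)$. Lemma~\ref{lem: contraction} therefore gives $W(x^*,\bar x)\le Ch^4$, and so $\|\p(x^*-\phi)\|\le Ch^2$.

Finally, let $\tilde x^n$ be the iterates with sampling errors, started from the same $x^0$. If $\tilde x^0,\dots,\tilde x^n\in\bK_\delta$, then $W(\tilde x^{n+1},x^{n+1})\le C\bar\xi^2$ by Lemma~\ref{lem: contraction}. By~\eqref{eq: norms} and~\eqref{eq: equivalence},
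\[
\|\p^2(\tilde x^{n+1}-x^{n+1})\|_\infty\le Ch^{-3/2}\bar\xi\le\delta/2,
\]
provided that $\bar\xi\le ch^{3/2}$. Using~\eqref{eq: one string} again, $\tilde x^{n+1}\in\bK_\delta$. By induction, $\|\p(\tilde x^n-x^n)\|\le C\bar\xi$ for all $n$. The stated bounds follow, since $\hd(Ix,\phi)\le\|x-\phi\|_\infty+Ch^2$. Lemma~\ref{lem: contraction} applied to $(\tilde x^n,x^*)$ proves the last assertion.
\end{proof}

\begin{remark}
Let $\psi$ be a smooth path of constant speed from $m$ to $m'$ that is close to $\phi$ in $C^3$, and suppose that $F(\psi)$ vanishes at the two endpoints. This is the usual compatibility condition for a parabolic problem with fixed boundary values. The strings of Lemma~\ref{lem: polygon} satisfy $F(x)=F(\psi)+O(h^2)$, so they satisfy~\eqref{eq: initial} for all large $N$.
\end{remark}

Combining Theorems~\ref{thm: low temperature} and~\ref{thm: convergence} removes the spectral hypothesis.

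\begin{corollary}
Under the hypotheses of the first part of Theorem~\ref{thm: low temperature}, the conclusions of Theorem~\ref{thm: convergence} hold. In particular, if $\sigma L_0^2=2T/\lambda_\perp$, then the fixed point satisfies $\hd(Ix^*,\gamma)\le CT+C_Th^2$, with $C$ independent of $T$.
\end{corollary}

\begin{remark}
The original FTS~\cite{ERV05} samples on normal hyperplanes instead of Voronoi cells. If we take $G_i=\mu(x_i,\p_0x_i/|\p_0x_i|)$ and keep the rest of the iteration, then $G_q=0$ and $B=\sigma$. The proof of Theorem~\ref{thm: convergence} applies with $\Gamma=1$ and with $\nu_*$ replaced by zero. The threshold is therefore caused by the cells.
\end{remark}

\section{Instability Below the Threshold}

We now show that the condition $\nu>\nu_*$ is sharp. The result compares two trajectories, so it does not require the existence of a discrete fixed point or the differentiability of $R$. The proof follows the Rayleigh quotient of their difference, a device familiar from backward uniqueness for parabolic equations~\cite{BT73}.

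\begin{theorem}\label{thm: instability}
Let $\phi$ be a self-consistent curve with $\nu<\nu_*$. There exist $\delta_0,\theta_0,c>0$ such that the following holds for $\theta\le\theta_0$ and $h\le\delta\le\delta_0$. Run FTS with any smoothing parameter $\sigma_N\ge0$ such that $|\sigma_N-\sigma|\le\delta$, and with any fixed sequence of sampling errors bounded by $\delta$. There is a grid function $e$ with values in $\Real^{d-1}$ and $\|e\|=1$ such that, whenever $x^0,\tilde x^0\in\bK_\delta$ satisfy
\[
a(x^0)=a(\tilde x^0),\qquad E^{\mathsf T}(x^0-\tilde x^0)=se,\qquad|s|>\exp(-c/\delta^2),
\]
at least one of the two trajectories leaves $\bS_\delta$ at a time $n\Delta t\le h^2/\delta^2$.
\end{theorem}

\begin{proof}
Let $S=\Gamma^{1/2}B\Gamma^{-1/2}$. By Lemma~\ref{lem: symmetrizer}, $S$ is symmetric, and there is a unit vector $e_*$ with $e_*\cdot Se_*\le-c$ on some interval. The operator $Q=-h^2M\p^2$ is symmetric, with $\|Q\|\le4$. The commutator of $h^2\p^2$ with multiplication by a Lipschitz function $f$ has norm $O(h)$. The same holds for $M$ and $Q$, since $[M,f]=\sigma_N\theta M[h^2\p^2,f]M$. Define the symmetric operator
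\[
A=-\tfrac12(SQ+QS).
\]
Let $f$ be a smooth bump function supported in the interval above, and let $z_i=(-1)^if(ih)e_*$. Then $Qz=4(1+4\sigma_N\theta)^{-1}z+O(h\|z\|)$. Hence the largest eigenvalue $\lambda_1$ of $A$ is bounded below by a positive constant. Let $e$ be the normalized image under $\Gamma^{-1/2}$ of a corresponding eigenvector.

Suppose that both trajectories stay in $\bS_\delta$ up to step $n_*=\lfloor c_0/(\theta\delta^2)\rfloor$, where $c_0\le1$ is chosen below. By~\eqref{eq: one string}, they stay in $\bK_\delta$. Set $z^n=\Gamma^{1/2}u^n$. By~\eqref{eq: coordinates}, both $h\|\p w\|$ and $h^2\|\p^2w\|$ are at most $C(\|z\|+h^2\|b\|)$. We insert~\eqref{eq: linearization} into~\eqref{eq: two strings} and commute $E^{\mathsf T}$, $\Gamma^{1/2}$, and $B$ past $M$ and $\p^2$. This gives
\begin{gather*}
z^{n+1}=z^n+\theta(Az^n+g^n),\qquad\|g^n\|\le C\delta(\|z^n\|+h^2\|b^n\|),\\
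h^2\|b^{n+1}\|\le Ch(\|z^n\|+h^2\|b^n\|).
\end{gather*}
Since $b^0=0$, induction shows that $h^2\|b^n\|\le\|z^n\|$ and $\|z^{n+1}\|\ge\|z^n\|/2$ when $\theta_0$ and $\delta_0$ are small. In particular, $\|g^n\|\le C\delta\|z^n\|$.

Let $q_n=\langle z^n,Az^n\rangle/\|z^n\|^2$, so that $q_0=\lambda_1$. To compare $q_{n+1}$ with $q_n$, rescale so that $\|z^n\|=1$, and let $p=(A-q_n)z^n$. Then $p\perp z^n$ and $z^{n+1}=(1+\theta q_n)z^n+\theta(p+g^n)$. If $\theta\|A\|\le1/5$, then
\begin{align*}
\langle z^{n+1},(A-q_n)z^{n+1}\rangle
&=2\theta(1+\theta q_n)\langle p,p+g^n\rangle+\theta^2\langle p+g^n,(A-q_n)(p+g^n)\rangle\\
&\ge\theta(1+\theta q_n)(\|p\|^2-\|g^n\|^2)-4\theta^2\|A\|(\|p\|^2+\|g^n\|^2)\\
&\ge-2\theta\|g^n\|^2 .
\end{align*}
Thus $q_{n+1}\ge q_n-C\theta\delta^2$. For small $c_0$, we have $q_n\ge\lambda_1/2$ for all $n\le n_*$. Therefore, for $n<n_*$,
\[
\|z^{n+1}\|\ge\frac{\langle z^{n+1},z^n\rangle}{\|z^n\|}\ge(1+\theta q_n-C\theta\delta)\|z^n\|\ge(1+c\theta)\|z^n\| .
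\]
It follows that $\|z^{n_*}\|\ge c|s|\exp(c/\delta^2)$. On the other hand, $\|z^{n_*}\|\le C\delta$, because both strings lie in $\bS_\delta$. For small $\delta_0$, this forces $|s|\le\exp(-c/\delta^2)$, a contradiction.
\end{proof}

\begin{remark}
By~\eqref{eq: coordinates}, the smooth map $x\mapsto(E^{\mathsf T}(x-\phi),a(x))$ is a system of coordinates on $\bS_\delta$. By~\eqref{eq: norms} and the inverse function theorem, the coordinate line in the direction $e$ through any string in $\bK_{\delta/2}$ stays in $\bK_\delta$ for $|s|\le c\delta h^{5/2}$. Theorem~\ref{thm: instability} says that the initial strings on this line whose trajectories remain in $\bS_\delta$ fill a set of diameter at most $\exp(-c/\delta^2)$. If $\delta\le1/\log N$, this is smaller than every power of $h$. If $\delta$ is proportional to $h$, it is $\exp(-cN^2)$.
\end{remark}

\begin{corollary}
The conclusion of Theorem~\ref{thm: instability} holds in each of the following cases.
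\begin{enumerate}
\item The curve $\phi$ is any principal curve, at any temperature, and $\sigma_N=\sigma_0/N$ with $\sigma_0h\le\delta$.
\item The curve $\phi$ is as in the second part of Theorem~\ref{thm: low temperature}.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, $\nu=0<\nu_*$ because $\Sigma$ is positive definite on $\tau^\perp$. In the second, $\nu<\nu_*$ by Theorem~\ref{thm: low temperature}.
\end{proof}

Thus, a stable limit of FTS is necessarily biased. By~\eqref{eq: self consistency}, each of its points is at distance $\nu|\kappa|\ge\nu_*|\kappa|$ from the centroid of its cell, and adding images does not reduce this distance.

\appendix

\section{Proof of Lemma~\ref{lem: uniform}}\label{apx: uniform}

\begin{proof}
Let $\LL_0w=f$, and set $A=H-T/\eps$. This matrix is uniformly positive definite, and
\begin{equation}\label{eq: ode}
\eps Aw''+\omega w'=H(w+f).
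\end{equation}
Let $M_0=\|w\|_\infty+\|f\|_\infty$. We first show that $\|w\|_\eps\le CM_0$.

Fix a large constant $K_2$. For small $\eps$, the set $\{|\omega|\le K_2\sqrt\eps\}$ consists of intervals of length comparable to $\sqrt\eps$. After rescaling $s$ by $\sqrt\eps$, equation~\eqref{eq: ode} has bounded coefficients on each of them. Hence $|w'|\le C(K_2)M_0/\sqrt\eps$ there.

On a component of $\{\omega>K_2\sqrt\eps\}$, the function $n=(w'\cdot Aw')^{1/2}$ satisfies $\eps n'\le-c\omega n+CM_0$ wherever it is positive. Choose $K_2$ so that $\|\omega'\|_\infty/K_2^2\le c/2$. Then, for large $K_3$, the function $K_3M_0/\omega$ satisfies the reverse differential inequality and dominates $n$ at the left endpoint. So $n\le K_3M_0/\omega$ on the component. Where $\omega<-K_2\sqrt\eps$, we reverse the direction of $s$. Thus $\rho|w'|\le CM_0$ everywhere, and~\eqref{eq: ode} gives $\eps|w''|\le CM_0$.

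It remains to show that $\|w\|_\infty\le C\|f\|_\infty$. If not, then there are sequences with $\eps_j\to0$, $\|f_j\|_\infty\to0$, and $\|w_j\|_\infty=|w_j(s_j)|=1$. We pass to subsequences freely, so we may assume that $s_j\to s_*$ and that $T_j/\eps_j$ converges.

By the derivative bound, $w_j$ converges locally uniformly on $\{\omega\ne0\}$ to a bounded solution of $\omega w'=Hw$. For this solution, $(|w|^2)'=2\,w\cdot Hw/\omega$. Between consecutive zeros of $\omega$, a nonzero solution therefore becomes unbounded as one moves uphill toward the zero, since $1/\omega$ is not integrable. Hence the limit vanishes, and $\omega(s_*)=0$.

Let $d_j=\max\{|s_j-s_*|,\sqrt{\eps_j}\}$ and $U_j(z)=w_j(s_*+d_jz)$. We may assume that $\eps_j/d_j^2\to\vartheta\in[0,1]$. The functions $U_j$ converge to a bounded solution of
\[
\vartheta A_*U''+\omega'(s_*)\,zU'=H(s_*)U,
\]
where $A_*$ is positive definite and commutes with $H(s_*)$. We diagonalize both matrices and distinguish two cases.

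If $\vartheta=0$, then the convergence is locally uniform away from $z=0$, and $|U|=1$ at $z=1$ or $z=-1$. On the corresponding half line, each component of $U$ is a multiple of $|z|^{\lambda/\omega'(s_*)}$ for some eigenvalue $\lambda>0$ of $H(s_*)$. This contradicts boundedness.

If $\vartheta>0$, then the convergence is locally uniform and $U\ne0$. Either $U$ is defined on $\Real$, or it is defined on a half line with $U(0)=0$. For large $K_4$, the function $K_4+\log(1+z^2)$ is a strict supersolution of each scalar equation, and it tends to infinity. By the maximum principle, each component of $U$ is bounded in absolute value by every positive multiple of this function. So $U=0$, again a contradiction.

The estimate shows that $\LL_0$ is injective. It is then bijective by the Fredholm alternative.
\end{proof}

\section{Proof of Lemma~\ref{lem: local}}\label{apx: local}

\begin{proof}
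Let $p=\p_0x_i$ and $q=\p^2x_i$, so that $x_{i\pm1}-x_i=\pm hp+h^2q/2$. Write $z=y+h\zeta p$ with $y\perp p$. The two inequalities $|z|\le|x_i+z-x_{i\pm1}|$ are equivalent to $\zeta_-\le\zeta\le\zeta_+$, where
\[
\zeta_\pm=\pm\frac{|p\pm hq/2|^2-y\cdot q}{2|p|^2\pm h\,p\cdot q}.
\]
At $h=0$, we have $\zeta_+-\zeta_-=1-y\cdot\kappa$. By~\eqref{eq: admissible}, $\zeta_+>\zeta_-$ for all $|y|\le r$ when $\delta$ and $h$ are small. The centroid of this wedge is
\[
G_h(x,p,q)=\frac{\int_{p^\perp}\int_{\zeta_-}^{\zeta_+}z\,\chi(z)e^{-V(x+z)/T}\,d\zeta\,dy}{\int_{p^\perp}\int_{\zeta_-}^{\zeta_+}\chi(z)e^{-V(x+z)/T}\,d\zeta\,dy}.
\]
This function is smooth in all arguments, including $h$. It is unchanged under $(h,\zeta)\mapsto(-h,-\zeta)$, and at $h=0$ it equals~\eqref{eq: centroid}.

We must check that every $z$ in the wedge with $|z|\le r$ lies in $\mathscr V_i$. Let $f_j=|x_j-x_i-z|^2$. We know that $f_{i\pm1}\ge f_i$, and we need $f_j\ge f_i$ for all $j$. We compute
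\[
\p^2f_j=|\p x_j|^2+|\p x_{j-1}|^2+2(x_j-x_i-z)\cdot\p^2x_j .
\]
Since $r|\phi''|<L^2$, this is positive for $|j-i|h\le\alpha_0$, where $\alpha_0>0$ depends only on $\phi$ and $r$. By convexity, $f_j\ge f_i$ in this range. For $|j-i|h\ge\alpha_0$, we use $z=y+O(h)$ to find
\[
f_j-f_i\ge|\phi(jh)-\phi(ih)|^2-2r\,|P(ih)(\phi(jh)-\phi(ih))|-C\delta .
\]
By~\eqref{eq: admissible} and compactness, this is positive for small $\delta$.
\end{proof}

\section{Proof of Lemma~\ref{lem: step}}\label{apx: step}

\begin{proof}
For a quantity $X$ computed from $(x,\xi)$, let $[X]$ denote its difference from the same quantity computed from $(\tilde x,\tilde\xi)$. Set $f=M(F(x)+\xi)$, so that $y=x+\Delta t\,f$. By~\eqref{eq: linearization}, $\|f\|_\infty\le C\delta$ and $\|[f]\|\le CZ$. Since $\Delta t\le h^2$, it follows that
\[
y\in\bS_{C\delta}\qquad\text{and}\qquad\|[\p y]\|_\infty\le\|[\p^2y]\|\le CZ .
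\]

We first estimate the distances $a_i(y)$. Let $\bar t_j=(\p x_j+\p y_j)/(|\p x_j|+|\p y_j|)$. Then $|\p y_j|-|\p x_j|=\Delta t\,\bar t_j\cdot\p f_j$, and summation by parts gives
\[
\ell_i(y)-\ell_i(x)=\Delta t\Big(\bar t_{i-1}\cdot f_i-h\sum_{0<j<i}\p\bar t_{j-1}\cdot f_j\Big).
\]
Here, $\|\p\bar t\|_\infty\le C$ and $\|[\bar t]\|_\infty+\|[\p\bar t]\|\le CZ$. Since $x,\tilde x\in\bK_\delta$, we obtain
\begin{equation}\label{eq: shift}
\|a(y)\|_\infty\le C\delta\Delta t\qquad\text{and}\qquad\|[a(y)]\|\le C\Delta t\,Z .
\end{equation}
Every edge of $y$ has length comparable to $h$, so each image slides along an adjacent edge. This proves~\eqref{eq: slide}, and it shows that $x^+\in\bS_{C\delta}$.

Next, $|E_i^{\mathsf T}t_i|+|E_i^{\mathsf T}t_{i-1}|\le C\delta$ and $\|[t]\|_\infty\le CZ$. The functions $(\cdot)_\pm$ are Lipschitz, so~\eqref{eq: slide} and~\eqref{eq: shift} give
\[
\|E^{\mathsf T}(x^+-y)\|_\infty\le C\delta^2\Delta t\qquad\text{and}\qquad\|[E^{\mathsf T}(x^+-y)]\|\le C\delta\Delta t\,Z .
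\]
These are the first inequalities in~\eqref{eq: one string} and~\eqref{eq: two strings}.

Finally, we measure how far $x^+$ is from equilateral. Let $\bar\ell=h\,\ell_N(y)$. The part of $Iy$ between $x_i^+$ and $x_{i+1}^+$ consists of segments with directions $t_{i-1}$, $t_i$, $t_{i+1}$ and with lengths
\[
l_{-1}=(a_i(y))_-,\qquad l_0=\bar\ell-l_{-1}-l_1,\qquad l_1=(a_{i+1}(y))_+ .
\]
Therefore,
\[
|x^+_{i+1}-x^+_i|^2=\bar\ell^{\,2}-D_i,\qquad D_i=\sum_{-1\le j<k\le1}l_jl_k\,|t_{i+j}-t_{i+k}|^2 .
\]
Each term of $D_i$ contains $l_{-1}$ or $l_1$, a second length of size $O(h)$, and a squared difference of size $O(h^2)$. We also have $|[\bar\ell]|\le ChZ$ and $\|[\p t]\|\le CZ$. By~\eqref{eq: shift} and the product rule,
\[
\|D\|_\infty\le C\delta\Delta t\,h^3\qquad\text{and}\qquad\|[D]\|\le C\Delta t\,h^3Z .
\]
The loss of length $\beta_i=\bar\ell-(\bar\ell^{\,2}-D_i)^{1/2}$ thus satisfies $\|\beta\|_\infty\le C\delta\Delta t\,h^2$ and $\|[\beta]\|\le C\Delta t\,h^2Z$. Since
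\[
a_i(x^+)=\sum_{j<i}\beta_j-ih\sum_{j<N}\beta_j,
\]
we conclude that $\|a(x^+)\|_\infty\le Ch\delta\Delta t$ and $\|b^+\|\le ChZ$.
\end{proof}

\end{document}
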